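\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm,booktabs}

\begin{document}

\title{Short-range correlations and easy-axis moments in the disordered triangular-lattice Yb$^{3+}$ compound LiCaYb$_5$(BO$_3$)$_6$: Bounds from powder thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A broad specific-heat anomaly in a disordered rare-earth magnet usually admits several readings, because the exchange couplings and $g$ tensors are unknown. We derive bounds that require neither, and apply them to published powder data for LiCaYb$_5$(BO$_3$)$_6$ (LCYBO), where short-range correlations near 0.43~K have so far only been suggested. The bounds allow arbitrary anisotropic and random nearest-neighbor exchange together with the full dipolar interaction. Without correlations between ions less than 7~\AA\ apart, LCYBO could release at most 27\% of $R\ln2$ above 0.4~K, whereas 46\% is measured. The coupling-weighted mean correlation at 0.4~K must be at least $1/16$ of that of a locked Ising pair, and at least 0.12 in any nearest-neighbor model. In addition, the reported ratio of Curie constant to saturation moment is 10\% above the maximum for any mixture of isotropic and easy-plane Yb$^{3+}$ doublets. It requires easy-axis moments on at least a fifth of the ions. The anomaly is therefore cooperative and the moments are strongly anisotropic. Whether long-range order sets in remains open.
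\end{abstract}

\maketitle

\section{Introduction}

In a frustrated magnet, spins can become strongly correlated well before they order, if they order at all~\cite{balents}. The usual thermodynamic sign of this regime is a broad maximum in the specific heat. Independent moments in a distribution of local fields also give a broad maximum, so the shape of the anomaly says little about its origin.

The difficulty is pronounced in Yb$^{3+}$ compounds. The crystal electric field (CEF) leaves a Kramers doublet whose $g$ tensor and exchange couplings can be highly anisotropic~\cite{rau}. Cation disorder makes both vary from ion to ion. When the exchange is below 1~K, the long-range dipolar interaction is also significant. Powder data cannot determine a Hamiltonian with so many parameters.

LiCaYb$_5$(BO$_3$)$_6$ (LCYBO) is a recent example. Jawale \textit{et al.}~\cite{jawale} characterized it as a Ca-diluted triangular-lattice magnet with an isolated doublet, a Curie--Weiss temperature $\theta_{\rm CW}=-0.54$~K, and a weak anomaly near 0.43~K. They favored short-range correlations as its origin. They also noted that their data leave room for a rounded transition, a Schottky term, or internal fields produced by disorder. The moments were described by average $g$ factors, 3.647 from the susceptibility and 3.09 from the saturation moment, which were regarded as compatible.

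Several methods extract rigorous information from bulk data. Energy and susceptibility can witness entanglement~\cite{toth,wiesniak}, and an entropy estimate strengthens such tests~\cite{bauml}. These methods need a known Hamiltonian or a spin symmetry. Measured correlations give upper bounds on the entropy~\cite{lammert,ariel}, whereas here the converse inference is needed. Powder anisotropy is commonly judged by comparing the saturation moment with ideal Ising and XY values~\cite{bramwell,kelly}, which presupposes one known doublet on all sites.

In this work, we obtain a lower bound on short-range spin correlations from the entropy and the Curie constant alone. We know of no earlier bound of this kind for unknown couplings with a dipolar tail. The derivation combines two established tools. One is Onsager's smearing inequality~\cite{onsager}, used for dipoles by Griffiths~\cite{griffiths}. The other is a trial state built on disjoint pairs, as in estimates of ground-state energies~\cite{bravyi}. We also derive an essentially optimal bound on the fraction of easy-axis ions in any Yb$^{3+}$ powder. For LCYBO, these results make the suggested short-range correlations a quantitative consequence of the data, and show that the two $g$ factors cannot belong to nearly isotropic moments.

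\section{Model and Input Data}

No new measurements or simulations are reported. We take from Ref.~\cite{jawale} the $P6_522$ structure, with $a=6.9588$~\AA\ and $c=25.1676$~\AA, and three quantities per Yb:
\begin{enumerate}
\item[(i)] the low-temperature Curie constant $C=1.247$~cm$^3$K/mol, or $\mu_{\rm eff}=3.159\,\mu_B$;
\item[(ii)] the saturation moment $M_s=1.55\,\mu_B$;
\item[(iii)] the zero-field entropy $0.46\,R\ln2$ released above 0.4~K.
\end{enumerate}
The Van Vleck term has been removed from (i) and (ii). The value of $\theta_{\rm CW}$ does not enter the bounds.

Each of the $N$ ions carries an isolated Kramers doublet, with pseudospin $\mathbf S_i$ and moment $\bm\mu_i=-\mu_B\mathsf g_i\mathbf S_i$. In Gaussian units, the zero-field Hamiltonian is
\begin{equation}
\mathcal H=\sum_{\langle ij\rangle}\mathbf S_i\cdot\mathsf K_{ij}\mathbf S_j
+\sum_{i<j}\bm\mu_i\cdot\mathsf D(\mathbf r_{ij})\bm\mu_j ,
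\label{eq:H}
\end{equation}
where $\mathsf D=-\nabla\nabla(1/r)$. The first sum covers nearest neighbors within and between layers. The real $3\times3$ matrices $\mathsf K_{ij}$ are arbitrary and may differ on every bond, so Eq.~(\ref{eq:H}) includes every time-reversal-invariant pair exchange on these bonds. The tensors $\mathsf g_i$ may differ on every site, and the Ca arrangement is arbitrary.

For spin $1/2$, the operator $\bm\mu_i^2$ is a number,
\begin{equation}
m_i^2=\tfrac14\mu_B^2\,{\rm tr}\,\mathsf g_i\mathsf g_i^{T},
\qquad \sum_i m_i^2=N\mu_{\rm eff}^2 .
\label{eq:m}
\end{equation}
We assume thermal equilibrium, randomly oriented grains, and ions at their refined average positions. Multispin exchange, nuclear spins and grain surfaces are left out of Eq.~(\ref{eq:H}). In Sec.~\ref{sec:mag} we also assume that each doublet lies within the $J=7/2$ multiplet, with $g_J=8/7$.

\section{Results and discussion}

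\subsection{Structural analysis}
\label{sec:struct}

The Yb sites lie in the planes $z=1/12+n/6$. For $n=0$, the refined Yb(1), Yb(2) and Yb(3) positions differ from $(0,0)$, $(\frac13,\frac23)$ and $(\frac23,\frac13)$ by 0.129, 0.093 and 0.009~\AA. The screw axis keeps Yb(1) in the first column and exchanges Yb(2) and Yb(3) between the other two. The magnetic lattice is thus a weakly distorted simple hexagonal lattice, with spacings $a/\sqrt3=4.018$~\AA\ and $c/6=4.195$~\AA.

Only two shells lie at distances below $a$. The first has eight sites, six in the layer and two along $c$, at $r\geq3.75$~\AA~\cite{jawale}. The second has twelve sites in adjacent layers. These pairs join different columns, so each contains at most one Yb(1). Their lateral offset is therefore at least 3.79~\AA, which gives $r\geq5.65$~\AA. The third shell consists of lattice translations of length $a$, and all other sites are more than 7.7~\AA\ away.

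We call a set of pairs with no ion in common a \emph{matching}. The first-shell bonds form lines along four lattice directions. Taking alternate bonds on each line divides them into eight matchings. The second shell divides into twelve in the same way. Removing Ca sites preserves both divisions.

\subsection{DC magnetization}
\label{sec:mag}

Let $g_\alpha=g_J\gamma_\alpha$ be the principal values of one ion, ordered as $\gamma_1\geq\gamma_2\geq\gamma_3\geq0$. We define
\begin{equation}
q=\frac13\sum_\alpha\gamma_\alpha^2,\qquad
p=\int\frac{d\Omega_{\mathbf n}}{4\pi}\Big(\sum_\alpha\gamma_\alpha^2n_\alpha^2\Big)^{1/2}.
\end{equation}
The Curie constant and saturation moment are the high-temperature and high-field limits of the doublet response. They do not depend on the interactions:
\begin{equation}
C=\frac{N_Ag_J^2\mu_B^2}{4k_B}\,\bar q,\qquad M_s=\frac{g_J\mu_B}{2}\,\bar p ,
\end{equation}
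where a bar denotes the average over ions. For LCYBO, $\bar q=10.18$, $\bar p=2.7125$ and $\bar q/\bar p=3.753$.

We show that in any Yb$^{3+}$ powder the fraction $\eta$ of ions with $\gamma_1>4$ obeys
\begin{equation}
\eta\geq\frac{\bar q-\lambda_0\,\bar p}{4.405},\qquad \lambda_0=3.4134 .
\label{eq:eta}
\end{equation}

\paragraph*{\textbf{Limits on a single doublet.}}
Bounds on the $g$ factors of trigonal Yb$^{3+}$ doublets were given by Rau and Gingras~\cite{rau}. We need a version without site symmetry. Let $P$ project onto the doublet. A singular-value decomposition gives axes in which $PJ_\alpha P=\pm\gamma_\alpha S_\alpha$, with one common sign. Introduce an auxiliary spin-$1/2$ operator $\bm\tau$ and set $W_k=\sum_{\alpha\leq k}J_\alpha\tau_\alpha$. In the singlet formed by $\mathbf S$ and $\bm\tau$,
\begin{equation}
|\langle W_k\rangle|=\tfrac14(\gamma_1+\dots+\gamma_k)\leq\|W_k\| .
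\end{equation}
Here $\|W_1\|=7/4$. The nonzero eigenvalues of $W_2$ are $\pm\frac12\sqrt{J(J+1)-m(m+1)}$, so $\|W_2\|=2$. Those of $W_3$ are $7/4$ and $-9/4$. Hence
\begin{equation}
\gamma_1\leq7,\quad \gamma_1+\gamma_2\leq8,\quad \gamma_1+\gamma_2+\gamma_3\leq9 .
\label{eq:789}
\end{equation}
An ion with $\gamma_1>4$, that is $g_1>32/7$, therefore has $g_2<32/7$ and a unique easy axis. Every isotropic or easy-plane doublet has $\gamma_1\leq4$.

\paragraph*{\textbf{Powder average.}}
Suppose that $\gamma_1\leq G$, where $4\leq G\leq7$. By Eq.~(\ref{eq:789}), the partial sums of $(\gamma_1,\gamma_2,\gamma_3)$ do not exceed those of $v=(G,8-G,1)$. This relation, weak majorization, is preserved when all entries are squared~\cite{marshall}. The nonnegative triples weakly majorized by an ordered triple $(y_1,y_2,y_3)$ form a polytope. Its vertices are the origin and the permutations of $(y_1,0,0)$, $(y_1,y_2,0)$ and $(y_1,y_2,y_3)$~\cite{edmonds}.

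As functions of $(\gamma_1^2,\gamma_2^2,\gamma_3^2)$, $q$ is linear and $p$ is concave. For $\lambda>0$, the symmetric function $q-\lambda p$ is thus convex and is largest at a vertex. It is therefore bounded by the largest of its values at
\begin{equation}
(0,0,0),\ \ (G,0,0),\ \ (G,8-G,0),\ \ (G,8-G,1).
\label{eq:corners}
\end{equation}

Direct integration gives $p(G,0,0)=G/2$, $p(4,4,0)=\pi$ and $p(4,4,1)=\frac12+(8/\sqrt{15})\arccos\frac14$. For the other cases, put $A=(\gamma_2^2+\gamma_3^2)/2$, $B=(\gamma_2^2-\gamma_3^2)/2$, $k^2=\gamma_1^2-A$ and $Y=A+k^2n_1^2$. The integrand of $p$ is then $\sqrt{Y(1+y\cos2\phi)}$, with $y=B(1-n_1^2)/Y\leq1$.

The azimuthal average of $\sqrt{1+y\cos2\phi}$ is a series in $y^2$ whose coefficients after the first are negative. At $y=1$ it equals $2\sqrt2/\pi>0.9$, so it is at least $1-y^2/10$. Using $y\leq B/Y$ and $\int_0^1Y^{-3/2}dn_1=1/(A\gamma_1)$, we obtain
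\begin{equation}
p\geq\frac{\gamma_1}{2}+\frac{A}{2k}\ln\frac{\gamma_1+k}{\sqrt A}-\frac{B^2}{10A\gamma_1}.
\label{eq:p}
\end{equation}
The resulting values are listed in Table~\ref{tab:corners}.

\begin{table}[t]
\caption{Powder averages at the points of Eq.~(\ref{eq:corners}) for $G=4$, 5.25 and 7.}
\label{tab:corners}
\begin{tabular}{cccc}
\toprule
$(\gamma_1,\gamma_2,\gamma_3)$ & $3q$ & $p\geq$ & $q/p\leq$\\
\midrule
$(4,0,0)$ & 16 & 2 & 2.667\\
$(4,4,0)$ & 32 & 3.1415 & 3.396\\
$(4,4,1)$ & 33 & 3.2226 & 3.4134\\
\midrule
$(5.25,0,0)$ & 27.5625 & 2.625 & 3.5\\
$(5.25,2.75,0)$ & 35.125 & 3.1927 & 3.668\\
$(5.25,2.75,1)$ & 36.125 & 3.2793 & 3.673\\
\midrule
$(7,0,0)$ & 49 & 3.5 & $14/3$\\
$(7,1,0)$ & 50 & 3.5999 & 4.630\\
$(7,1,1)$ & 51 & 3.6900 & 4.608\\
\bottomrule
\end{tabular}
\end{table}

The $G=4$ rows give $q-\lambda_0p\leq0$ whenever $\gamma_1\leq4$. The $G=7$ rows give $q-\lambda_0p\leq4.405$ for every doublet. Averaging over the ions proves Eq.~(\ref{eq:eta}). The threshold $\lambda_0$ is sharp to the digits shown, because the $|\pm1/2\rangle$ doublet has $\gamma=(4,4,1)$.

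\paragraph*{\textbf{Application to LCYBO.}}
Equation~(\ref{eq:eta}) gives $\eta\geq0.209$. The $G=7$ rows also give $q\leq14p/3$, so that $q-\lambda_0p\leq q(1-3\lambda_0/14)$. The easy-axis ions thus carry a share of the Curie constant of at least
\begin{equation}
\frac{1-\lambda_0\bar p/\bar q}{1-3\lambda_0/14}>\frac13 .
\end{equation}
Since $3.753>3.673$, the $G=5.25$ rows further require ions with $g_1>6$.

The Curie constant alone already excludes isotropy. By Eq.~(\ref{eq:789}), the variance of the three $\gamma_\alpha$ is at least $q-9$. It is also at most $\frac29(\gamma_1-\gamma_3)^2$. With $\bar q=10.18$, the root-mean-square value of $g_1-g_3$ exceeds 2.6.

Little more can be deduced from $C$ and $M_s$. The trigonal doublet containing $\alpha|\frac72\rangle+\beta|\frac12\rangle+\zeta|{-\frac52}\rangle$ has $\gamma_\parallel=|7\alpha^2+\beta^2-5\zeta^2|$ and $\gamma_\perp=|2\sqrt7\alpha\zeta-4\beta^2|$~\cite{rau}. Along the curve $2\beta^2=\sqrt7\alpha\zeta$, it realizes every tensor $(\gamma_1,0,0)$ with $0\leq\gamma_1\leq7$. A mixture of $(7,0,0)$, $(4,4,1)$ and $(0,0,0)$ in the proportions $21.0:61.4:17.6$ reproduces both data, so Eq.~(\ref{eq:eta}) is optimal to about 0.1 percentage point. The data are also reproduced by 96\% of Ising ions with $g_1=6.43$ and a remainder with $g=0$, so the bound $g_1>6$ is within 7\% of optimal.

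\subsection{Specific Heat}
\label{sec:cp}

We write the entropy per ion as $k_B(\ln2-\delta)$. A doublet holds at most $k_B\ln2$, so the measured release implies
\begin{equation}
\delta\geq0.46\ln2=0.3188\qquad\text{at }T=0.4~\text{K}.
\end{equation}

Single ions cannot account for this. Ca substitution, Li vacancies and strain preserve time reversal and do not split a Kramers doublet. Any static electronic field must itself come from other Yb moments. Hyperfine coupling acts only on the odd isotopes, which make up less than 31\% of the ions. Levels spanning an energy $\Delta$ have variance at most $\Delta^2/4$ and release at most $\Delta^2/(8k_BT^2)$ of entropy above $T$. Even a hyperfine span of 0.5~K would thus give less than 9\% of $R\ln2$.

This does not yet establish \emph{short-range} correlations. Long-range forces can remove a finite entropy, and the dipolar tail has to be controlled without knowing the $g$ tensors.

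\paragraph*{\textbf{Separation of the dipolar tail.}}
Replace each dipole by a uniformly magnetized sphere of radius $\ell$~\cite{onsager,griffiths}. Two such spheres interact through $\mathsf D_\ell=-\nabla\nabla V_\ell$, where $V_\ell$ is the Coulomb energy of two uniform spheres of unit charge. With $x=r/\ell$,
\begin{equation}
\ell V_\ell=\frac65-\frac{x^2}{2}+\frac{3x^3}{16}-\frac{x^5}{160}\qquad(x\leq2),
\end{equation}
and $\mathsf D_\ell=\mathsf D$ for $x\geq2$. The radial and transverse eigenvalues of $\ell^3\mathsf D_\ell$ for $x\leq2$ are
\begin{equation}
D_\parallel=1-\frac{9x}{8}+\frac{x^3}{8},\qquad
D_\perp=1-\frac{9x}{16}+\frac{x^3}{32}.
\label{eq:eig}
\end{equation}
At $r=0$ both equal one. By Eq.~(\ref{eq:m}), the total self-energy of the spheres is therefore the number $N\varepsilon$, with
\begin{equation}
\varepsilon=\frac{\mu_{\rm eff}^2}{2\ell^3}.
\end{equation}
It is fixed by the Curie constant, whatever the individual $g$ tensors are.

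Let $f(\mathbf k)$ be the form factor of a sphere, and let $X_{\mathbf k}=\sum_i\hat{\mathbf k}\cdot\bm\mu_i\,e^{i\mathbf k\cdot\mathbf r_i}$. The Fourier transform of $\mathsf D_\ell$ is $4\pi|f|^2\hat{\mathbf k}\hat{\mathbf k}$, which gives the operator inequality
\begin{multline}
\sum_{i<j}\bm\mu_i\cdot\mathsf D_\ell(\mathbf r_{ij})\bm\mu_j+N\varepsilon\\
=2\pi\int\frac{d^3k}{(2\pi)^3}|f(\mathbf k)|^2X_{\mathbf k}^\dagger X_{\mathbf k}\geq0 .
\label{eq:ons}
\end{multline}
We choose $2\ell$ larger than the range of the exchange and write
\begin{equation}
\mathcal H=\sum_b\mathbf S_i\cdot\widetilde{\mathsf K}_b\mathbf S_j
+\sum_{i<j}\bm\mu_i\cdot\mathsf D_\ell(\mathbf r_{ij})\bm\mu_j .
\label{eq:split}
\end{equation}
Here $b=(ij)$ runs over pairs with $r_{ij}<2\ell$, and
\begin{equation}
\widetilde{\mathsf K}_b=\mathsf K_{ij}+\mu_B^2\,\mathsf g_i^T(\mathsf D-\mathsf D_\ell)\,\mathsf g_j .
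\end{equation}

\paragraph*{\textbf{Entropy--correlation inequality.}}
Let $\Gamma_b$ be the sum of the singular values of the equilibrium correlation matrix $4\langle S_i^\alpha S_j^\beta\rangle$. It is independent of the pseudospin axes. It equals 0 for uncorrelated spins, 1 for a locked Ising pair and 3 for a singlet. Let $4w_b$ be the largest singular value of $\widetilde{\mathsf K}_b$. The coupling-weighted mean correlation is
\begin{equation}
\overline\Gamma=\sum_bw_b\Gamma_b\Big/\sum_bw_b .
\end{equation}
We also define
\begin{equation}
\sigma(t)=\tfrac12\big[(1+t)\ln(1+t)+(1-t)\ln(1-t)\big],
\end{equation}
and take $\kappa$ such that $\|\mathsf D_\ell\|\leq\kappa/\ell^3$ for all pairs $b$.

Our main result is that, for every matching $\mathcal M$ of these pairs and every $0\leq t\leq1$,
\begin{multline}
\sum_bw_b\Gamma_b\geq t\sum_{b\in\mathcal M}w_b\\
+N\Big\{k_BT\Big[\delta-\frac{\sigma(t)}2\Big]-(1+\kappa t)\,\varepsilon\Big\}.
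\label{eq:main}
\end{multline}
It holds for any arrangement of Kramers ions, any sample shape and any temperature.

To prove it, we bound the equilibrium energy $E$ from both sides. Duality of the trace and operator norms gives $\langle\mathbf S_i\cdot\widetilde{\mathsf K}_b\mathbf S_j\rangle\geq-w_b\Gamma_b$. With Eqs.~(\ref{eq:ons}) and (\ref{eq:split}),
\begin{equation}
E\geq-\sum_bw_b\Gamma_b-N\varepsilon .
\label{eq:lower}
\end{equation}

For the upper bound, choose unit vectors with $\mathbf u_b\cdot\widetilde{\mathsf K}_b\mathbf v_b=4w_b$. Consider the product state in which each pair of $\mathcal M$ has the density matrix
\begin{equation}
\rho_b=\tfrac14\big[1-4t\,(\mathbf u_b\cdot\mathbf S_i)(\mathbf v_b\cdot\mathbf S_j)\big],
\end{equation}
and all other ions are unpolarized. The eigenvalues of $\rho_b$ are $(1\pm t)/4$, each occurring twice, so its entropy is $k_B[2\ln2-\sigma(t)]$. There are at most $N/2$ pairs. The total entropy is thus at least $Nk_B[\ln2-\sigma(t)/2]$.

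Every single spin is unpolarized in this state, so only pairs in $\mathcal M$ contribute to the energy. Each has $\langle S_i^\alpha S_j^\beta\rangle=-t\,u_b^\alpha v_b^\beta/4$ and contributes $-tw_b$ to the first term of Eq.~(\ref{eq:split}). Since $\mu_B\|\mathsf g_i\|/2\leq m_i$, its contribution to the second term is at most
\begin{equation}
\frac{t\kappa\,m_im_j}{\ell^3}\leq\frac{t\kappa\,(m_i^2+m_j^2)}{2\ell^3}.
\end{equation}
The pairs are disjoint, so these terms sum to at most $t\kappa N\varepsilon$. The equilibrium state minimizes the free energy, and hence
\begin{equation}
E\leq-t\sum_{b\in\mathcal M}w_b+t\kappa N\varepsilon-Nk_BT\Big[\delta-\frac{\sigma(t)}2\Big].
\label{eq:upper}
\end{equation}
Equations~(\ref{eq:lower}) and (\ref{eq:upper}) give Eq.~(\ref{eq:main}).

\paragraph*{\textbf{Application to LCYBO.}}
We take $2\ell=a$, so that $b$ covers exactly the two shells of Sec.~\ref{sec:struct}. With $\mu_B^2/k_B=0.623$~K\,\AA$^3$,
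\begin{equation}
\frac{\varepsilon}{k_B}=0.0738~\text{K},\qquad \frac{\varepsilon}{k_BT}<0.185\quad\text{at }0.4~\text{K}.
\end{equation}
Setting $t=0$ in Eq.~(\ref{eq:main}) gives the first conclusion. If all pairs closer than $a$ were uncorrelated, $\delta$ could not exceed 0.185, which is 27\% of $\ln2$. The measured 46\% therefore requires short-range correlations.

To bound their size, note that all pairs have $x\geq1.077$. On $1.077\leq x\leq2$, Eq.~(\ref{eq:eig}) gives $0<D_\perp<0.44$ and $-0.30<D_\parallel<0$. We may thus take $\kappa=0.44$.

On the second shell, $x\geq1.62$. The eigenvalues of $\ell^3(\mathsf D-\mathsf D_\ell)$ are $-2/x^3-D_\parallel$ and $1/x^3-D_\perp$. Their derivatives are
\[
\frac{3(4-x^2)(x^4+x^2+4)}{8x^4},\qquad -\frac{3(4-x^2)^2(x^2+2)}{32x^4}.
\]
Both eigenvalues therefore approach zero monotonically as $x\to2$. At $x=1.62$ they equal $-0.1794$ and $0.0136$. Each second-shell pair thus has $w_b\leq0.18\,(m_i^2+m_j^2)/(2\ell^3)$. An ion belongs to at most twelve such pairs, so their total weight obeys $\mathcal W_2\leq2.16\,N\varepsilon$.

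We now average Eq.~(\ref{eq:main}) over the eight first-shell matchings. The first term on the right becomes
\begin{equation}
\frac t8\Big(\sum_bw_b-\mathcal W_2\Big)\geq\frac t8\sum_bw_b-0.27\,tN\varepsilon .
\end{equation}
It follows that
\begin{equation}
\overline\Gamma\geq\frac t8\quad\text{whenever}\quad
\delta\geq\frac{\sigma(t)}2+(1+0.71\,t)\frac{\varepsilon}{k_BT}.
\label{eq:cond}
\end{equation}
For $t=1/2$ we have $\sigma=0.1308$, and the right-hand side is below $0.3161<0.3188$. Thus
\begin{equation}
\overline\Gamma\geq1/16\qquad\text{at }0.4~\text{K}.
\end{equation}
If arbitrary exchange is also allowed on the second shell, we average over all twenty matchings instead. The same $t$ then gives $\overline\Gamma\geq1/40$.

The bound is stronger for nearest-neighbor models, in which the first-shell dipolar terms are absorbed in $\mathsf K_{ij}$ and the tail is dropped. The proof then applies with $\widetilde{\mathsf K}_b=\mathsf K_{ij}$ and $\varepsilon=0$. If the bonds divide into $z$ matchings,
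\begin{equation}
\overline\Gamma\geq t/z\quad\text{whenever}\quad\sigma(t)\leq2\delta .
\label{eq:nn}
\end{equation}
Since $\sigma(0.98)=0.6371<2\delta$, we find $\overline\Gamma\geq0.12$ for the stacked lattice and $\overline\Gamma\geq0.16$ for decoupled layers. Table~\ref{tab:entropy} shows how the bounds change if the entropy release has been overestimated.

With $\varepsilon=0$, Eq.~(\ref{eq:main}) is an equality for identical independent Ising dimers, whose equilibrium state is the trial state. For an extended lattice, consider the triangular Ising antiferromagnet as $T\to0$. It has $\delta=0.370$ and $\overline\Gamma=1/3$~\cite{wannier}, while Eq.~(\ref{eq:nn}) gives $1/6$. No general bound can improve on Eq.~(\ref{eq:nn}) by more than a factor of two in that case.

\begin{table}[t]
\caption{Lower bounds on the mean correlation in LCYBO at 0.4~K for the reported entropy release (first row) and two smaller values.}
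\label{tab:entropy}
\begin{tabular}{ccccc}
\toprule
 & \multicolumn{2}{c}{Full dipolar, Eq.~(\ref{eq:cond})} & \multicolumn{2}{c}{First shell, Eq.~(\ref{eq:nn})}\\
$\delta/\ln2$ & $t$ & $\overline\Gamma\geq$ & $t$ & $\overline\Gamma\geq$\\
\midrule
0.46 & 0.50 & 0.062 & 0.98 & 0.122\\
0.41 & 0.40 & 0.050 & 0.94 & 0.117\\
0.36 & 0.30 & 0.037 & 0.90 & 0.112\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}

These results narrow the alternatives left open in Ref.~\cite{jawale}. Neither a single-ion Schottky term nor a field generated by structural disorder alone can account for the entropy release. Long-range dipolar forces cannot do so either, unless nearby ions are correlated. This conclusion is robust, since it survives until the entropy release is revised from 46\% to 27\%.

The bound concerns the full equal-time correlation. It does not distinguish fluctuating correlations from static order, or extended correlations from those within small clusters. A rounded transition therefore remains possible. We also draw no conclusion about the sign of the exchange or about the NMR relaxation.

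The anisotropy bounds depend more closely on the input. Isotropy is excluded unless $C$ is overestimated by 13\%. Easy-axis ions are required unless $C/M_s$ is overestimated by about 10\%. The statement $g_1>6$ tolerates only 2\%. Errors in sample mass cancel in the ratio, but texture, relative calibration, incomplete saturation and admixture of the $J=5/2$ multiplet do not.

Two features of the data deserve a further check, and our remarks on them are estimates. First, the inverse susceptibility in Ref.~\cite{jawale} is shown for 10~kOe. If the low-temperature fit used that field, saturation adds a term $T_H^2/3T$ to $C/\chi$ at leading order. Here $T_H^2=(\mu_BH/2k_B)^2\langle g^4\rangle/\langle g^2\rangle\geq1.5$~K$^2$, with averages over ions and field directions. For evenly spaced points between 0.75 and 20~K, this raises the fitted $C$ by a few percent and lowers $\theta_{\rm CW}$ by a few tenths of a kelvin. Correcting for it could remove the statement $g_1>6$, but would strengthen Eq.~(\ref{eq:cond}).

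Second, a spread of $g$ lowers the in-field Schottky peak, to about two thirds of its two-level height for an Ising powder. The fitted amplitude of 86\%~\cite{jawale} may thus reflect anisotropy rather than a fraction of free spins. It does, however, point to a smaller spread than the magnetization implies. Measuring $C$ and $M_s$ on one fixed powder sample, with $C$ taken at low field, would test the easy-axis conclusion directly.

Taken as reported, the data set LCYBO apart from YbMgGaO$_4$, whose $g$ factors of 3.72 and 3.06~\cite{li} give $q/p=2.89$, well below $\lambda_0$. Two ions with $g_1=6$, placed 4.02~\AA\ apart with their easy axes along the bond, have a dipolar coupling of 0.69~K. This is comparable to the temperature of the anomaly. Microscopic models of LCYBO should therefore include anisotropic moments and dipolar coupling, both within and between the layers.

\section{Conclusion}

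We have derived an inequality that converts the entropy and Curie constant of a Kramers magnet into a lower bound on its short-range correlations. It allows arbitrary anisotropy and disorder, and includes the full dipolar interaction. For LCYBO, the published data require a mean correlation of at least $1/16$ at 0.4~K, and at least 0.12 in nearest-neighbor models. A second, essentially optimal inequality shows that the reported Curie constant and saturation moment require easy-axis doublets on at least a fifth of the ions. Both tests use only routine powder measurements, so they can be applied to other Yb$^{3+}$ magnets. Whether LCYBO orders near 0.43~K must still be decided by $\mu$SR or neutron scattering.

\end{document}
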